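\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\qi}{\preceq}
\newcommand{\nqi}{\not\preceq}
\newcommand{\SQ}{\Sigma_{QI}^{\omega}}
\newcommand{\PF}{P(\omega)/\mathrm{Fin}}
\newcommand{\set}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The Complexity of Large Scale Geometries\\ of Infinite Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khoussainov and Takisaka ordered infinite strings by colour preserving quasi-isometries. They found infinite chains and anti-chains in this order, classified the geometries accepted by binary B\"uchi automata, and located the quasi-isometry problem in the arithmetical hierarchy. We strengthen all three results. Every interval of the order is a finite Boolean lattice or contains $\PF$, and this is optimal. Equality of the atlases of B\"uchi automata is decidable over every alphabet. From three letters on it is PSPACE-complete, even for deterministic automata. The quasi-isometry relation is a complete $K_\sigma$ preorder, and it realises every $\Sigma^0_2$ preorder on computable strings. Finally, the first-order theory of the order is computably isomorphic to true second-order arithmetic. For computable strings it is computably isomorphic to true first-order arithmetic.
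\end{abstract}

\section{Introduction}

The aim of this paper is to determine how complicated the large scale geometries of infinite strings are. These geometries were introduced by Khoussainov and Takisaka \cite{KT17,KT22}, who brought quasi-isometries from geometric group theory to formal languages. Throughout, $\Sigma$ is a finite alphabet with at least two letters, called colours.

\begin{defn}[\cite{KT17}]
A map $f:\omega\to\omega$ is an {\bf $(A,B)$-quasi-isometry} if every number is within distance $A$ of its range and, for all $x,y$,
$$|x-y|/A-B\leq |f(x)-f(y)|\leq A|x-y|+B.$$
For $\alpha,\beta\in\Sigma^\omega$, write $\alpha\leq_{QI}\beta$ if $\alpha=\beta\circ f$ for some quasi-isometry $f$.
\end{defn}

Let $\sim_{QI}$ be the equivalence induced by this preorder. The class $[\alpha]$ is the {\bf large scale geometry}, or {\bf type}, of $\alpha$. The types form a partial order $\SQ$. The {\bf atlas} of a language $L$ is $[L]=\{[\alpha]\mid\alpha\in L\}$. We take up three questions from \cite{KT17}, and a fourth that combines two of them.

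{\em The first question} is the structure of $\SQ$. In \cite{KT17} it is shown to have atoms, uncountably many minimal elements, a chain of type $\mathbb Z$ and an infinite anti-chain. In Section \ref{S:order} we prove that every interval of $\SQ$ is a finite Boolean lattice or contains a copy of $\PF$. Some interval is exactly $\PF$. We also determine all covering pairs.

{\em The second question} concerns B\"uchi automata. For $\Sigma=\{0,1\}$, the paper \cite{KT17} lists their atlases and decides equality of atlases in linear time. In Section \ref{S:Buchi} we give a complete invariant for these atlases over any alphabet. Equality turns out to be PSPACE-complete as soon as $|\Sigma|\geq3$. This holds even for deterministic automata, whose languages can be compared in polynomial time \cite{Kur}.

{\em The third question} is the complexity of the relation $\leq_{QI}$. On computable strings it is $\Sigma^0_2$-complete as a set of pairs \cite{KT22}. (This corrects the level $\Sigma^0_3$ stated in \cite{KT17}.) Celine, Gao, Jain, Lou, Stephan and Wu \cite{Celine} showed that there need not be a computable witness, and studied the degrees of computable quasi-isometries. In Section \ref{S:complexity} we prove that $\leq_{QI}$ is complete {\em as a preorder}. This holds both for $K_\sigma$ preorders, the setting of Rosendal \cite{Ros}, and for $\Sigma^0_2$ preorders, the setting of Ianovski, Miller, Ng and Nies \cite{IMNN}.

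{\em The fourth question} is the complexity of the whole first-order theory of the order. To our knowledge its decidability has not been settled before. In Section \ref{S:theory} we show that the theory is as complicated as it could be: it is computably isomorphic to true second-order arithmetic. This is the analogue of Simpson's theorem on the Turing degrees \cite{Sim}. For the types of computable strings we obtain true first-order arithmetic.

\section{The partial order $\SQ$}\label{S:order}

\subsection{Basic tools}

It is convenient to allow {\bf multi-coloured strings}, in which each $\alpha(x)$ is a non-empty subset of $\Sigma$. Let $\alpha_\sigma$ be the set of positions having colour $\sigma$. Let $Cl(\alpha)$ be the set of colours occurring in a string or finite word $\alpha$. Two sequences {\bf share a tail} if they become equal after a finite prefix is deleted from each.

A {\bf $C$-stretch} is an increasing $C$-bi-Lipschitz bijection of $\mathbb R$. Let $N_C(X)$ be the closed $C$-neighbourhood of $X$ in $\mathbb R$. Write $\alpha\qi\beta$ if, for some $C\geq1$, there is a $C$-stretch $h$ with $h(0)=0$ and $h(\alpha_\sigma)\subseteq N_C(\beta_\sigma)$ for all $\sigma$. This is a preorder, and we denote its equivalence by $\sim$. Since $h(0)=0$, we have:

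\smallskip
\noindent$(\dagger)$ {\em If $\alpha\qi\beta$, there is an integer $C\geq2$ such that, for all large $t$, each colour of $\alpha$ at $t$ occurs in $\beta$ within $[t/C,Ct]$.}
\smallskip

A {\bf $C$-map} between ordinary strings, for an integer $C\geq1$, is a colour preserving $f$ such that $f(0)\leq C$, $|f(x+1)-f(x)|\leq C$, and $f(x)<f(y)$ whenever $y\geq x+C$. This notion and the equivalence of (1) and (2) below are from \cite{Celine}.

\begin{lem}\label{L:equiv}
For $\alpha,\beta\in\Sigma^\omega$ the following are equivalent: (1) $\alpha\leq_{QI}\beta$; (2) there is a $C$-map from $\alpha$ to $\beta$ for some $C$; (3) $\alpha\qi\beta$.
\end{lem}

\begin{proof}
Let $f$ witness (1) with constants $A,B$. Suppose $x<y$ and $f(y)\leq f(x)$. As $f$ tends to infinity, there is a last $z\geq y$ with $f(z)\leq f(x)$. Then $|f(z)-f(x)|\leq A+B$, so $y-x\leq z-x\leq A(A+2B)$. This gives (2).

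Given a $C$-map $f$, put $h(jC)=f(jC)-f(0)$, interpolate linearly, and let $h$ be the identity on negative reals. The slopes lie in $[1/C,C]$ and $h-f$ is bounded on $\omega$. This gives (3).

Given (3), let $f(x)$ be a position of $\beta$ with colour $\alpha(x)$ within distance $C$ of $h(x)$. Then $f$ witnesses (1).
\end{proof}

To {\bf flatten} a multi-coloured string, replace each set by a fixed word of length $|\Sigma|$ with exactly those colours. The result is an equivalent ordinary string. So multi-coloured strings give no new types.

\begin{lem}\label{L:finite}
Let $\alpha\qi\beta$, and let $\alpha',\beta'$ share tails with $\alpha,\beta$ respectively. If $Cl(\alpha')\subseteq Cl(\beta')$, then $\alpha'\qi\beta'$.
\end{lem}

\begin{proof}
Flatten the strings and take a quasi-isometry $f:\alpha\to\beta$. For suitable integers $a,b$, the map $x\mapsto f(x+a)-b$ preserves colours from $\alpha'$ to $\beta'$ for all large $x$. Send each remaining $x$ to any position of the right colour.
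\end{proof}

For non-empty $A\subseteq\omega$, let $\chi_A$ have colour $0$ everywhere, and also colour $1$ on $A$. Write $A\qi B$ for $\chi_A\qi\chi_B$. The finite sets form the least class. If $0^\omega\qi\alpha$, then $0$ occurs in $\alpha$ with bounded gaps. Hence the types $[\chi_A]$ are exactly the types above $[0^\omega]$ with colour set $\{0,1\}$.

For finite, possibly empty, sets $T,T'\subseteq\omega$, write $T\qi_C T'$ if $h(T)\subseteq N_C(T')$ for some $C$-stretch $h$. Here $h$ need not fix $0$, so translating either set does not affect the relation.

\begin{defn}
An infinite set $p=\{p_0<p_1<\cdots\}$ of positive integers is {\bf sparse} if $p_{n+1}/p_n\to\infty$. A {\bf $p$-family} is a sequence $F=(F_n)$ of subsets of $\omega$ with $F_n\subseteq[p_n/K,Kp_n]$ for some constant $K$. Put $\set F=\{0\}\cup\bigcup_nF_n$. A set $A$ is {\bf near} $p$ if $A\cup\{0\}=\set F$ for some $p$-family $F$.
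\end{defn}

\begin{lem}[{\bf Cluster Lemma}]\label{L:cluster}
For $p$-families $F,F'$ we have $\set F\qi\set{F'}$ iff there is $C$ such that $F_n\qi_C F'_n$ for almost all $n$.
\end{lem}

\begin{proof}
Let $K$ serve for both families. Suppose that $h,C$ witness $\set F\qi\set{F'}$. Then $h(F_n)\subseteq[p_n/(CK),CKp_n]$. For large $n$, the $C$-neighbourhood of this interval meets $\set{F'}$ only in $F'_n$. So $F_n\qi_CF'_n$.

Conversely, let $h_n$ witness $F_n\qi_CF'_n$. Consider the $n$ with $F_n\neq\emptyset$, and let $J_n$ be the convex hull of $F_n$. After discarding finitely many $n$, both $J_n$ and $h_n(J_n)$ lie in $[p_n/(2K),2Kp_n]$, and $p_n\geq8K^2p_{n-1}$. Put $h(0)=0$ and $h=h_n$ on $J_n$. Interpolate linearly, using slope $1$ on unbounded gaps. The gap preceding $J_n$ and its image both have length in $[p_n/(4K),2Kp_n]$, so $h$ is a stretch. The finitely many discarded points only increase the constant.
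\end{proof}

Put $p_X=\{p_n\mid n\in X\}$. As usual, $X\subseteq^*Y$ means that $X\setminus Y$ is finite.

\begin{lem}\label{L:near}
Let $p$ be sparse.
\begin{enumerate}
\item $A$ is near $p$ iff every infinite $B\qi A$ has an infinite common lower bound with $p$.
\item The map $X\mapsto\{0\}\cup p_X$ induces an isomorphism from $\PF$ onto the classes of sets below $p$.
\end{enumerate}
Both parts also hold when all sets are required to be computable.
\end{lem}

\begin{proof}
(1) Let $A$ be near $p$ and let $B\qi A$ be infinite. By $(\dagger)$, $B\cup\{0\}=\set F$, where $F_n=B\cap[p_n/K,Kp_n]$ for some $K$. Let $X=\{n\mid F_n\neq\emptyset\}$. By the Cluster Lemma, $p_X$ is a common lower bound of $B$ and $p$.

If $A$ is not near $p$, search for $0<b_0<b_1<\cdots$ in $A$ such that $b_j$ is not within a factor $j+1$ of any $p_n$. By $(\dagger)$, no infinite set is below both $p$ and $\{b_j\mid j\in\omega\}$.

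(2) The map is an embedding by the Cluster Lemma. If $B\qi p$, define $F$ and $X$ as above. Then $F_n\qi_C\{p_n\}$ for some $C$ and almost all $n$. So the $F_n$ have bounded diameters, and $B\sim\{0\}\cup p_X$.
\end{proof}

\subsection{The structure of intervals}

The next lemma uses Ladner's method of delayed diagonalisation \cite{Lad}.

\begin{lem}[{\bf Splicing Lemma}]\label{L:splice}
Suppose $\alpha(x)\subseteq\beta(x)$ for all $x$, $Cl(\alpha)=Cl(\beta)$, $\beta\nqi\alpha$ and $\delta\nqi\alpha$. There are strings $\gamma_X$, for $X\subseteq\omega$, computable in $\alpha,\beta,\delta,X$, such that:
\begin{enumerate}
\item $\gamma_\emptyset=\alpha$, $\gamma_\omega=\beta$, and $\gamma_X\qi\gamma_Y$ iff $X\subseteq^*Y$;
\item $\delta\nqi\gamma_Y$ whenever $Y$ is co-infinite.
\end{enumerate}
\end{lem}

\begin{proof}
All $C$-maps below are between flattened strings. If there is no $C$-map from one string to another, then by K\"onig's lemma no function on some $[0,\ell]$ meets the conditions. This depends only on finite prefixes of the two strings, which can be found by search. We say that these prefixes {\em refute} $C$.

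We define $0=t_0<t_1<\cdots$. On $[t_n,t_{n+1})$ the string $\gamma_X$ copies $\beta$ if $n\in X$, and copies $\alpha$ otherwise. Suppose $t_n$ is defined. For $U\subseteq\{0,\ldots,n-1\}$, let $\alpha^U$ and $\beta^U$ agree with $\gamma_U$ below $t_n$, and with $\alpha$ and $\beta$, respectively, from $t_n$ on. By Lemma \ref{L:finite}, $\alpha^U\sim\alpha$ and $\beta^U\sim\beta$. Choose $t_{n+1}>t_n$ so that the prefixes of length $t_{n+1}$ refute $n+1$ for each of the finitely many pairs $(\beta^U,\alpha^V)$ and $(\delta,\alpha^V)$.

If $n\notin Y$, there is no $(n+1)$-map from $\delta$ to $\gamma_Y$. If also $n\in X$, there is none from $\gamma_X$ to $\gamma_Y$. A $C$-map is a $C'$-map for all $C'\geq C$, so the negative claims follow. If $X\subseteq^*Y$, then $\gamma_X(x)\subseteq\gamma_Y(x)$ for almost all $x$, and Lemma \ref{L:finite} gives $\gamma_X\qi\gamma_Y$.
\end{proof}

\begin{thm}\label{T:interval}
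Let $\alpha\leq_{QI}\beta$, and let $u$ be a finite word with $Cl(u)=Cl(\beta)\setminus Cl(\alpha)$. If $\beta\sim_{QI}u\alpha$, the interval from $[\alpha]$ to $[\beta]$ is isomorphic to the power set of $Cl(u)$. Otherwise $\PF$ embeds into it as a partial order. Moreover, some interval is isomorphic to $\PF$.
\end{thm}

\begin{proof}
Suppose $\alpha\qi\gamma\qi u\alpha$, and let $v$ list $Cl(\gamma)\setminus Cl(\alpha)$. Lemma \ref{L:finite} gives $\gamma\sim v\alpha$, and shows that such strings $v\alpha$ are ordered by inclusion of their colour sets. This settles the first case.

In the second case replace $\alpha$ by $u\alpha$. Now $Cl(\alpha)=Cl(\beta)$ and $\beta\nqi\alpha$, while $\alpha\qi\beta$ through some $h,C$. Let $\beta'(x)$ be the set of colours of $\beta$ within distance $C$ of $h(x)$. Then $\alpha(x)\in\beta'(x)$, and the stretches $h$ and $h^{-1}$ show that $\beta'\sim\beta$. Apply the Splicing Lemma to $\alpha$, $\beta'$ and $\delta=\beta'$.

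For the last claim, take the interval from $[10^\omega]$ to $[\chi_p]$ with $p$ sparse, and use Lemma \ref{L:near}.
\end{proof}

Every partial order of size at most $\aleph_1$ embeds into $\PF$ \cite{Par}. So do $\mathbb R$ and an anti-chain of size continuum. This gives:

\begin{cor}
The type $[\beta]$ covers $[\alpha]$ iff $\beta\sim_{QI}\sigma\alpha$ for some colour $\sigma\notin Cl(\alpha)$. Every infinite interval of $\SQ$ contains chains and anti-chains of size continuum, and a copy of every partial order of size at most $\aleph_1$.\qed
\end{cor}

\section{B\"uchi automata over arbitrary alphabets}\label{S:Buchi}

Consider an accepting run of a B\"uchi automaton $\mathcal A$ on $\alpha$. A {\bf loop factorisation} of the run is a factorisation
$$\alpha=w_0x_0w_1x_1w_2x_2\cdots$$
in which each $x_i$ is non-empty and the run is in the same state before and after $x_i$. Put
$$\Gamma_i=Cl(x_i),\qquad \Lambda_i=Cl(x_iw_{i+1}x_{i+1}).$$

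\begin{defn}
An {\bf outline} is a sequence of triples of subsets of $\Sigma$ of the form $(\Gamma_i,\Lambda_i,\Gamma_{i+1})_{i\in\omega}$. Thus every loop factorisation has an outline. For $\Theta\subseteq\Sigma$, let $O_\Theta(\mathcal A)$ consist of the outlines that share a tail with the outline of a loop factorisation of some accepting run of $\mathcal A$ on a string with colour set $\Theta$.
\end{defn}

We shall need to {\bf shorten} a finite path in an automaton with $m$ states. Mark one transition for each colour on the path, and one visit to an accepting state if there is any. Delete all cycles between the marks. The new path has length at most $(|\Sigma|+2)m$. It keeps its end points, its set of colours and the marked visit.

\begin{thm}\label{T:atlas}
For B\"uchi automata $\mathcal A,\mathcal B$ over any alphabet, $[L(\mathcal A)]\subseteq[L(\mathcal B)]$ iff $O_\Theta(\mathcal A)\subseteq O_\Theta(\mathcal B)$ for all $\Theta\subseteq\Sigma$.
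\end{thm}

\begin{proof}
Assume the inclusions of outlines and let $\alpha\in L(\mathcal A)$. By the pigeonhole principle, an accepting run on $\alpha$ has a loop factorisation $w_0x_0w_1x_1\cdots$ with factors of bounded length. Its outline shares a tail with that of a loop factorisation $\beta=w'_0x'_0w'_1x'_1\cdots$ in $\mathcal B$, where $Cl(\beta)=Cl(\alpha)$. Shorten each factor of $\beta$. This preserves acceptance, the outline and $Cl(\beta)$.

Delete prefixes and renumber so that the outlines agree. Put $u_i=x_iw_{i+1}$ and $v_i=x'_iw'_{i+1}$. These words are non-empty and of bounded length, and
$$Cl(u_i)\subseteq\Lambda_i\subseteq Cl(v_iv_{i+1}).$$
The same holds with $u$ and $v$ exchanged. The piecewise linear stretch sending the start of each $u_i$ to the start of $v_i$, together with its inverse, shows that $u_0u_1\cdots\sim v_0v_1\cdots$. By Lemma \ref{L:finite}, $\alpha\sim\beta$.

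Conversely, assume the inclusion of atlases. Take a loop factorisation $w_0x_0w_1x_1\cdots$ in $\mathcal A$ with colour set $\Theta$. Inductively choose integers $r_i\geq|x_i|$ and $e_i\geq1$ so that in
$$\alpha=w_0x_0^{e_0}w_1x_1^{e_1}\cdots\in L(\mathcal A)$$
the factor $x_i^{e_i}$ covers all positions in $[r_i/(i+1),(i+1)r_i]$. Take $\beta\sim\alpha$ with an accepting run of $\mathcal B$. Then $Cl(\beta)=\Theta$. Let $C$ satisfy $(\dagger)$ in both directions, let $\mathcal B$ have $m$ states, and put $R=C^{4m}$. From now on $i$ is sufficiently large.

The run is in the same state at two times $t<t'$ among the times $r_iC^{4j}$, $0\leq j\leq m$. Let $x'_i$ be the factor of $\beta$ on $[t,t')$. Its colours occur in $\alpha$ within $[r_i/C,CRr_i]$, so they belong to $\Gamma_i$. On the other hand, $[Ct,C^2t]$ lies inside $x_i^{e_i}$ and has length at least $|x_i|$. Hence every colour of $\Gamma_i$ occurs in $\beta$ within $[t,C^3t]\subseteq[t,t')$. Thus $Cl(x'_i)=\Gamma_i$.

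Let $w'_{i+1}$ be the factor between $x'_i$ and $x'_{i+1}$. The colours of $x'_iw'_{i+1}x'_{i+1}$ occur in $\alpha$ within $[r_i/C,CRr_{i+1}]$, so they belong to $\Lambda_i$. Each letter of $w_{i+1}$ lies between positions $(i+1)r_i$ and $r_{i+1}/(i+2)$. It therefore occurs in $\beta$ strictly between $Rr_i$ and $r_{i+1}$, hence in $w'_{i+1}$. So $Cl(x'_iw'_{i+1}x'_{i+1})=\Lambda_i$. We have found a loop factorisation in $\mathcal B$ whose outline shares a tail with the given one.
\end{proof}

\begin{thm}\label{T:pspace}
Inclusion and equality of the atlases of two B\"uchi automata are decidable in polynomial space, with the alphabet as part of the input. For each fixed alphabet with at least three letters both problems are PSPACE-complete, even for deterministic automata.
\end{thm}

\begin{proof}
{\em Upper bound.} Let $S$ be the state set of $\mathcal A$. We define a B\"uchi automaton $\mathcal A_\Theta$ that reads triples. It has an initial state $*$ and the states in $S\times\{0,1\}$. Those in $S\times\{1\}$ are accepting. On any letter, $*$ may stay at $*$, or move to $(q,0)$ if $\mathcal A$ can reach $q$ by a word with colour set exactly $\Theta$. On a letter $(\Gamma,\Lambda,\Gamma')$ with $\Lambda\subseteq\Theta$, the state $(q,b)$ may move to $(q',b')$ if $\mathcal A$ has a non-empty loop $x$ at $q$ and a path $w$ from $q$ to $q'$ with
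$$Cl(x)=\Gamma,\qquad\Gamma\cup Cl(w)\cup\Gamma'=\Lambda.$$
When $b'=1$, we also require $xw$ to visit an accepting state.

An outline is accepted by $\mathcal A_\Theta$ iff it is in $O_\Theta(\mathcal A)$. In one direction, concatenate the witnessing paths. In the other, leave $*$ after the tails agree and all colours of $\Theta$ have appeared. By shortening, transitions can be tested in polynomial space.

To refute inclusion, guess $\Theta$ and a sequence accepted by three automata: $\mathcal A_\Theta$, the complement of $\mathcal B_\Theta$, and an automaton that stores the last $\Gamma'$ to check that its input is an outline. In the complementation of \cite{KV}, states have polynomial size, and transitions on a letter can be checked in polynomial time from the original transitions on that letter. So an accepting lasso of the product can be guessed step by step in polynomial space. Theorem \ref{T:atlas} and Savitch's theorem give the bound.

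\smallskip
{\em Lower bound.} It is PSPACE-hard to decide whether a nondeterministic finite automaton $\mathcal N$ accepts all of $\{0,1\}^*$ \cite{MS}. Define a morphism by
\begin{gather*}
\varphi(0)=acb\,abc,\qquad\varphi(1)=acb\,(abc)^2,\\
\varphi(\#)=acb\,(abc)^3.
\end{gather*}
In any image, adjacent letters differ and $a$ occurs exactly at every third position. So there is no factor $\sigma\tau\sigma\tau$. Also, $acb$ marks the beginnings of code words. Hence two strings share a tail if their images do.

Let $\mathcal M$ be a B\"uchi automaton accepting only such images, with states $0,\ldots,m-1$ and initial state $0$. Let $\mathcal M^\sharp$ accept the strings $z_0^{e_0}z_1^{e_1}\cdots$, with $e_i\geq1$ and $z_i\neq z_{i+1}$, for which
$$0,\ e_0\bmod m,\ e_1\bmod m,\ \ldots$$
is an accepting run of $\mathcal M$ on $z_0z_1\cdots$. We can make $\mathcal M^\sharp$ deterministic with $O(m^2)$ states. It stores the state of $\mathcal M$, the current letter, and the current block length modulo $m$. At each change of letter it checks the transition, and it signals acceptance if the new state of $\mathcal M$ is accepting.

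Increasing each $e_i$ by less than $m$ does not change the type of a string. So the atlas of $\mathcal M^\sharp$ depends only on $L(\mathcal M)$. Apply this construction to automata for
$$\varphi\big((\#\{0,1\}^*)^\omega\big)\quad\mbox{and}\quad\varphi\big((\#L(\mathcal N))^\omega\big),$$
and call the results $\mathcal A$ and $\mathcal B$. This takes polynomial time. If $\mathcal N$ accepts every word, the two atlases are equal.

Suppose $w\notin L(\mathcal N)$, and put $z=\varphi((\#w)^\omega)$. Long blocks contain loops, so the outline with $\Gamma_i=\{z_i\}$ and $\Lambda_i=\{z_i,z_{i+1}\}$ is in $O_{\{a,b,c\}}(\mathcal A)$. Suppose it is also in $O_{\{a,b,c\}}(\mathcal B)$. Then some $\beta\in L(\mathcal B)$ has a tail $x_kw_{k+1}x_{k+1}\cdots$ with $x_i\in z_i^+$ and $w_{i+1}\in\{z_i,z_{i+1}\}^*$. Contract each block of $\beta$ to one letter, obtaining $z'\in\varphi((\#L(\mathcal N))^\omega)$. The word $x_iw_{i+1}x_{i+1}$ contracts to a factor $(z_iz_{i+1})^j$ of $z'$, so $j=1$. Thus $z'$ and $z$ share a tail, which forces $w\in L(\mathcal N)$. This is a contradiction. By Theorem \ref{T:atlas}, $[L(\mathcal A)]\not\subseteq[L(\mathcal B)]$.
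\end{proof}

\section{Completeness of the quasi-isometry relation}\label{S:complexity}

By K\"onig's lemma, the existence of a $C$-map is a $\Pi^0_1$ property of two strings. So $\leq_{QI}$ is $\Sigma^0_2$. In particular it is $K_\sigma$, that is, a countable union of compact sets. Rosendal \cite{Ros} showed that comparing sequences of numbers up to an additive constant is complete for $K_\sigma$ relations under Borel reductions. The first half of the next proof is a continuous and effective version of that result.

\begin{thm}\label{T:complete}
For every $K_\sigma$ preorder $R$ on $\{0,1\}^\omega$ there is a continuous $\Phi:\{0,1\}^\omega\to\{0,1\}^\omega$ such that
$$x\,R\,y\iff\Phi(x)\leq_{QI}\Phi(y).$$
If $R$ is $\Sigma^0_2$, then $\Phi$ can be taken computable.
\end{thm}

\begin{proof}
Write $R=\bigcup_{k\geq1}[T_k]$, where $T_k$ is a tree of pairs of words of equal length and $[T_k]$ is its set of branches. If $R$ is $\Sigma^0_2$, take the trees uniformly computable. On $\{0,1\}^m$, draw an arc of weight $k$ from $s$ to $t$ whenever $k\leq m$ and $(s,t)\in T_k$. Let $d_m(s,t)$ be the minimum of $m$ and the weights of all directed paths from $s$ to $t$. Then $d_m(s,s)=0$, and $d_m$ obeys the triangle inequality. Write $x|m$ for the prefix of length $m$. We claim that
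$$x\,R\,y\iff\sup_m d_m(x|m,y|m)<\infty.$$

If $(x,y)\in[T_k]$, the supremum is at most $k$. If the supremum is finite, then for infinitely many $m$ there are paths from $x|m$ to $y|m$ with one and the same sequence of weights $k_1,\ldots,k_r$. Along a subsequence their vertices converge to strings $x=z_0,\ldots,z_r=y$ with $(z_{j-1},z_j)\in[T_{k_j}]$. Since $R$ is a preorder, $x\,R\,y$.

List the binary words $s_0,s_1,\ldots$ in order of length. Put $a_n(x)=d_m(x|m,s_n)$, where $m=|s_n|\leq n$. Then $a_n(x)-a_n(y)\leq d_m(x|m,y|m)$, with equality when $s_n=y|m$. Hence $x\,R\,y$ iff $a_n(x)-a_n(y)$ is bounded above.

Let $I_a=\{0,1,\ldots,2^a\}$. If $a-b\leq c$ with $c\geq0$, the map $t\mapsto t/2^c$ shows that $I_a\qi_{2^c}I_b$. Conversely, $I_a\qi_CI_b$ implies $2^a/C\leq2^b+2C$, so $2^{a-b}\leq C(1+2C)$. Put $p_n=(n+1)!$ and $F_n(x)=p_n+I_{a_n(x)}$. This is a $p$-family. By the Cluster Lemma, we may take $\Phi(x)$ to be the flattening of $\chi_{\set{F(x)}}$.
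\end{proof}

\begin{cor}
For every $\Sigma^0_2$ preorder $R$ on $\omega$ there are uniformly computable binary strings $\alpha_i$ such that $i\,R\,j$ iff $\alpha_i\leq_{QI}\alpha_j$.
\end{cor}

\begin{proof}
Relate $x$ to $y$ if $x=y$, or if $x$ and $y$ begin with $0^i1$ and $0^j1$ for some $i\,R\,j$. Apply the theorem to this preorder, and put $\alpha_i=\Phi(0^i10^\omega)$.
\end{proof}

Eventual equality of sequences of reals is a $K_\sigma$ relation on Cantor space, and it is not Borel reducible to the orbit relation of any Borel action of a Polish group \cite{KL}. By Theorem \ref{T:complete}, neither is $\sim_{QI}$. In particular, countable structures cannot be assigned to strings in a Borel way as complete invariants of their large scale geometries.

\section{The first-order theory}\label{S:theory}

We treat two cases together. In the {\bf full case}, $\mathcal P=\SQ$. In the {\bf computable case}, $\mathcal P$ is the suborder formed by the types of computable strings. In that case all strings, subsets of $\omega$, families and integer functions below are computable, with finite sets given by canonical indices. Stretches are always arbitrary.

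The plan of coding models of arithmetic by parameters and then singling out the standard ones is familiar from degree theory \cite{SW}. Interpretations that pass through forcing were used by Gurevich and Shelah \cite{GS}.

\subsection{Defining the colours}

Let $\mathcal E$ be the partial order of the classes of non-empty subsets of $\omega$ under $\qi$.

\begin{lem}\label{L:define}
$Th(\mathcal E)$ is many-one reducible to $Th(\mathcal P)$.
\end{lem}

\begin{proof}
Let $t_\sigma$ be the type of the constant multi-coloured string with value $\Sigma\setminus\{\sigma\}$. The types below $t_\sigma$ are exactly those omitting $\sigma$. We claim that the $t_\sigma$ are exactly the elements of $\mathcal P$ that have a least strict upper bound.

Every type strictly above $t_\sigma$ contains $\sigma$. So, by Lemma \ref{L:finite}, prefixing $\sigma$ gives a least one. Conversely, let $[\delta]$ be the least type strictly above $[\alpha]$.

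Suppose $\sigma\notin Cl(\alpha)$. Then $\delta\qi\sigma\alpha$ and $\delta\nqi\alpha$, so $\sigma\in Cl(\delta)$ by Lemma \ref{L:finite}. Thus $t_\sigma$ is above $[\alpha]$ but not above $[\delta]$. This forces $[\alpha]=t_\sigma$.

Suppose $Cl(\alpha)=\Sigma$. Let $\beta$ be the constant string with value $\Sigma$. Since $\delta\qi\beta$, we have $\beta\nqi\alpha$. Apply the Splicing Lemma, and let $X$ be the set of even numbers. Then $\gamma_X$ is strictly above $\alpha$ but not above $\delta$, a contradiction.

So the set of all $t_\sigma$ is definable. The type $[\sigma^\omega]$ is the only type below all $t_\tau$ with $\tau\neq\sigma$. Hence one formula defines, from any distinct $t_\sigma,t_\tau$, the types above $[\sigma^\omega]$ with colour set $\{\sigma,\tau\}$. These form a copy of $\mathcal E$.
\end{proof}

\subsection{Coding arithmetic by scales}

Fix a sparse set $p$. Let $\mathbb P$ be the forcing notion of infinite subsets of $\omega$, ordered by $\subseteq^*$, and let $G$ be generic for it. Then $G$ is a non-principal ultrafilter on the sets under consideration. In the full case $\mathbb P$ is countably closed, so it adds no reals. We say that a property holds for {\bf most} $n$ if it holds on a set in $G$. Limits in this subsection are taken along $G$.

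For $p$-families, write $F\qi^XF'$ if there is $C$ with $F_n\qi_CF'_n$ for almost all $n\in X$. Write $F\qi^GF'$ if this holds for some $X\in G$. Let $\mathcal H_G$ be the resulting partial order on classes of $p$-families from the ground model. To specify an element of $\mathcal H_G$ it suffices to give sets $F_n\subseteq[0,O(p_n)]$ for most $n$. We tacitly translate them by $p_n$.

A {\bf length} is a positive integer function $d$ with $d(n)=O(p_n)$ and $\lim d=\infty$. Its {\bf scale} $[d]$ is the element of $\mathcal H_G$ given by the sets $\{0,d(n)\}$. The {\bf spectrum} $\spec(F)$ is the set of scales below $F$. Directly from the definition of $\qi_C$ we get:

\smallskip
\noindent{\em $[d]\in\spec(F)$ iff there is $C$ such that, for most $n$, some distance between points of $F_n$ is within a factor $C$ of $d(n)$.}
\smallskip

So distinct scales $[d],[d']$ are incomparable in $\mathcal H_G$, and $\lim d/d'$ is $0$ or $\infty$. We use this limit to speak of smaller and larger scales.

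The family of empty sets is the least element of $\mathcal H_G$. The family $o$ of singletons is the least of the remaining elements. If $F$ is not below $o$, then $\lim\diam F_n=\infty$, and the diameters give the largest scale in $\spec(F)$. Hence the scales are exactly the minimal elements strictly above $o$. In particular, membership in $\spec(F)$ is first-order definable.

We use the following observation repeatedly. Suppose $0\in T$ and the positive elements of $T$ differ pairwise by factors of at least $2$. Then each positive distance in $T$ lies in $[t/2,t]$ for some $t\in T$. For example, it follows that any distinct scales $[d_1],\ldots,[d_r]$ form the spectrum of the family $\{0,d_1(n),\ldots,d_r(n)\}$.

A {\bf ladder} consists of integers $k=k(n)\geq2$ and $l_0,\ldots,l_k$, all depending on $n$ and defined for most $n$, such that
$$\lim k=\infty,\quad l_0\geq k,\quad l_{i+1}\geq k^2l_i,\quad l_k=O(p_n).$$
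For each fixed $i\in\omega$ it determines a scale $s_i=[l_i]$. These scales strictly increase with $i$.

\begin{lem}\label{L:ladder}
For every ladder there are $Y,Y'$ such that $\spec(Y)\cap\spec(Y')=\{s_i\mid i\in\omega\}$.
\end{lem}

\begin{proof}
Put
\begin{align*}
Y_n&=\{0\}\cup\{l_i\mid i<k\},\\
Y'_n&=\{0\}\cup\{(i+1)l_i\mid i<k\}.
\end{align*}
Each $s_i$ is in both spectra. Suppose $[d]$ is in both. There is $C$ such that, for most $n$, the number $d(n)$ is within a factor $C$ of some $l_i$ and of some $(j+1)l_j$. If $i\neq j$, these two numbers differ by a factor of at least $k$. So for most $n$ we have $i=j$ and $i+1\leq C^2$. As $G$ is an ultrafilter, one $i$ serves for most $n$. Thus $[d]=s_i$.
\end{proof}

\begin{lem}\label{L:fin}
The property ``$\spec(F)$ is finite'' is expressed in $\mathcal H_G$ by a first-order formula independent of $p$ and $G$.
\end{lem}

\begin{proof}
The formula says that every set $\spec(Y)\cap\spec(Y')$ contained in $\spec(F)$ is a spectrum. This holds if $\spec(F)$ is finite, since all finite sets of scales are spectra.

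Let $\spec(F)$ be infinite. Let $k(n)$ be the largest $k$ for which $F_n$ has distances $l_0,\ldots,l_k$ with $l_0\geq k$ and $l_{i+1}\geq k^2l_i$. Choose the first such list. For any fixed $k$, taking $k+1$ distinct scales in $\spec(F)$ shows that $k(n)\geq k$ for most $n$. So we have a ladder whose scales lie in $\spec(F)$. By Lemma \ref{L:ladder} they form an intersection of two spectra. This set has no largest scale, so it is not a spectrum.
\end{proof}

For $W\in\mathcal H_G$, call distinct scales $s,t$ {\bf $W$-adjacent} if $\spec(Z)=\{s,t\}$ for some $Z\qi^GW$.

\begin{lem}\label{L:graph}
For every computable graph on $\omega$ there are a ladder and a family $W$ such that $s_i,s_j$ are $W$-adjacent iff $\{i,j\}$ is an edge.
\end{lem}

\begin{proof}
Let $k$ be largest with $k^{2k+5}\leq p_n$, and put $l_i=k^{2i+2}$. List the edges $\{i,j\}$ with $i<j<k$. For the $r$th edge, where $0\leq r<k^2$, put the triple $2rl_k+\{0,l_i,l_j\}$ into $W_n$. Then $W_n\subseteq[0,p_n]$ when $k\geq2$, and different triples are at distance at least $l_k$.

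If $\{i,j\}$ is an edge, then $Z_n=\{0,l_i,l_j\}$ witnesses adjacency. Conversely, let $Z\qi^GW$ and $\spec(Z)=\{s_i,s_j\}$ with $i<j$. For most $n$ we have $\diam Z_n=O(l_j)$, while $\lim l_k/l_j=\infty$. So, for most $n$, the witnessing $C$-stretch sends $Z_n$ into the $C$-neighbourhood of a single triple. That triple has distances within a constant factor of $l_i$ and of $l_j$. Since $\lim k=\infty$, for most $n$ it must be the triple of the pair $\{i,j\}$. Hence this pair is an edge.
\end{proof}

\begin{lem}\label{L:subsets}
In the full case, let $[d_0],[d_1],\ldots$ be distinct scales and let $U\subseteq\omega$. There is $F$ such that $[d_i]\in\spec(F)$ iff $i\in U$.
\end{lem}

\begin{proof}
No reals are added, so $U$ and the sequence $(d_i)$ lie in the ground model. Replacing $d_i(n)$ by $\min\{d_i(n),p_n\}$ does not change its scale. Let $k(n)$ be the largest $k\leq n$ such that $d_0(n),\ldots,d_{k-1}(n)$ differ pairwise by factors of at least $k$. Then $\lim k=\infty$. Put
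$$F_n=\{0\}\cup\{d_i(n)\mid i<k(n),\ i\in U\}.$$
If $i\in U$, then $[d_i]\in\spec(F)$. If $i\notin U$, then for most $n$ every positive distance in $F_n$ differs from $d_i(n)$ by a factor of at least $k(n)/2$. So $[d_i]\notin\spec(F)$.
\end{proof}

By an {\bf arithmetic sentence} we mean a sentence of second-order arithmetic in the full case, and of first-order arithmetic in the computable case. In both cases its truth is unaffected by $\mathbb P$.

\begin{lem}\label{L:arith}
From an arithmetic sentence $\phi$ one can compute a sentence $\phi'$ such that, for every sparse $p$ and generic $G$, $\mathcal H_G\models\phi'$ iff $\phi$ is true.
\end{lem}

\begin{proof}
We first fix a computable graph in which $(\omega,+,\times)$ is definable. Take a vertex $v_x$ of sort $1$ for each number $x$. For each true equation $x+y=z$, add a triangle with new vertices of sorts $2,3,4$, joined to $v_x,v_y,v_z$ respectively. Do the same for multiplication with sorts $5,6,7$. Give each vertex of sort $j$ exactly $j$ new neighbours of degree one. The sorts, and hence the two operations, are defined by first-order formulas.

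A triple $(Y,Y',W)$ determines the graph of $W$-adjacency on $\spec(Y)\cap\spec(Y')$. Call the triple {\em good} if two conditions hold. First, our formulas define in this graph a model of $PA^-$, the finitely axiomatised theory of non-negative parts of discretely ordered rings. Second, the predecessors of each element of this model form a finite spectrum.

By Lemma \ref{L:fin}, goodness is a first-order property. Every good triple yields a copy of $(\omega,+,\times)$. Good triples exist by Lemmas \ref{L:ladder} and \ref{L:graph}. In the full case, Lemma \ref{L:subsets} shows that every subset of such a copy is its intersection with a spectrum. Let $\phi'$ say that some good triple yields a model of $\phi$, with set quantifiers ranging over these intersections.
\end{proof}

\subsection{Removing the parameters}

\begin{thm}\label{T:theory}
Let $|\Sigma|\geq2$.
\begin{enumerate}
\item The first-order theory of $(\SQ,\leq_{QI})$ is computably isomorphic to true second-order arithmetic.
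\item The first-order theory of the types of computable strings under $\leq_{QI}$ is computably isomorphic to true first-order arithmetic.
\end{enumerate}
\end{thm}

\begin{proof}
The relation $\leq_{QI}$ is arithmetical, which gives both upper bounds. For the lower bounds, by Lemma \ref{L:define} it suffices to reduce the truth of arithmetic sentences to $Th(\mathcal E)$.

Fix a sparse $p$. Write $X\Vdash\psi$ if the condition $X$ forces $\mathcal H_G\models\psi$. All elements of $\mathcal H_G$ are given by ground model families. So the forcing theorem gives the usual recursion:
\begin{itemize}
\item $X\Vdash F\qi^GF'$ iff every condition $X'\subseteq^*X$ has an extension $X''\subseteq^*X'$ with $F\qi^{X''}F'$;
\item $X\Vdash\neg\psi$ iff no condition $X'\subseteq^*X$ forces $\psi$;
\item $X\Vdash\psi\wedge\psi'$ iff $X$ forces both;
\item $X\Vdash\forall v\,\psi(v)$ iff $X\Vdash\psi(F)$ for every $p$-family $F$.
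\end{itemize}

We express this recursion in $\mathcal E$ with parameter $p$. The infinite sets are those outside the least class. By Lemma \ref{L:near}(2), conditions $X$ correspond to the infinite sets $p_X\qi p$, and $\subseteq^*$ corresponds to $\qi$. Families $F$ are represented by the sets $\set F$ near $p$. Nearness to a sparse set is definable by Lemma \ref{L:near}(1). Finally,
\begin{center}
$F\qi^XF'$ iff every $Z\qi\set F$ that is near $p_X$\\ satisfies $Z\qi\set{F'}$.
\end{center}
Indeed, sets near $p_X$ come from $p$-families that are empty outside $X$. The Cluster Lemma therefore gives the forward implication. For the converse, let $Z$ come from the family that equals $F$ on $X$ and is empty elsewhere.

Apply this translation to ``$\omega\Vdash\phi'$'', with $\phi'$ from Lemma \ref{L:arith}. We obtain a formula $\phi''(v)$ such that, for every sparse $p$, $\mathcal E\models\phi''(p)$ iff $\phi$ is true. Now consider the sentence
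\begin{center}
``there is an infinite $q$ such that\\ $\phi''(p)$ holds for all infinite $p\qi q$''.
\end{center}
If $\phi$ is true, any sparse $q$ is a witness, because every infinite $p\qi q$ is equivalent to a sparse set by Lemma \ref{L:near}(2). If $\phi$ is false there is no witness, because every infinite $q$ has a sparse subset computable in $q$.

So in each case the two theories are many-one equivalent. Padding sentences makes the reductions injective, and Myhill's isomorphism theorem completes the proof.
\end{proof}

\end{document}
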